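\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sD}{\sigma_{\mathrm{Dol}}}
\newcommand{\ddb}{i\partial\bar\partial}
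\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[$\C^*$-invariance of holomorphic isomonodromic deformations]{On the $\C^*$-invariance of holomorphic isomonodromic deformations of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An irreducible local system on one fiber of a smooth projective family determines a real-analytic family of Higgs bundles. Kerz asked whether, on a subvariety where this family is holomorphic, every rescaling of the Higgs field is again isomonodromic. This was known for scalars of modulus one and in rank one. We give an affirmative answer in every rank when the base of the family is compact K\"ahler, and over an arbitrary base in rank two. The subvariety may be a transcendental germ, and no integrality or finiteness of monodromy orbits is assumed. Non-compact bases in rank at least three are not covered.
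\end{abstract}
\maketitle

\section{Introduction}

Let
\[
 f:\mathcal X\longrightarrow S
\]
be a smooth projective morphism of complex manifolds with connected fibers $X_s$. Over a small ball $B\subset S$, the groups $\pi_1(X_s)$ are identified with a single group $\Gamma$. Write $M$ for its $\mathrm{GL}_r(\C)$-character variety, and fix an irreducible representation
\[
 \rho:\Gamma\longrightarrow\mathrm{GL}_r(\C).
\]
By the work of Hitchin, Corlette and Simpson \cite{Hitchin,Corlette,Simpson92}, $\rho$ corresponds on each fiber to a stable Higgs bundle $(E_s,\theta_s)$. The resulting section
\[
 \sD:B\longrightarrow M_{\mathrm{Dol}}(\mathcal X/S),\qquad s\longmapsto[(E_s,\theta_s)],
\]
is real-analytic \cite{CTW,HSYZ}, but usually not holomorphic. For $\lambda\in\C^*$, let $\rho^\lambda(s)\in M$ be the irreducible representation corresponding to $(E_s,\lambda\theta_s)$. It depends real-analytically on $s$. The family $\lambda\cdot\sD$ is \textbf{isomonodromic} on a connected subset $U\subset B$ if $\rho^\lambda$ is constant on $U$.

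\begin{question}[Kerz; {\cite[Question~1.4]{HSYZ}}]\label{q:Kerz}
Let $U$ be a complex-analytic subvariety on which $\sD$ is holomorphic. Is $\lambda\cdot\sD$ isomonodromic on $U$ for every $\lambda\in\C^*$?
\end{question}

Hu--Sun--Yang--Zuo proved that, for $|\lambda|=1$ and $\lambda\ne\pm1$, the section $\sD|_U$ is holomorphic if and only if $\lambda\cdot\sD|_U$ is isomonodromic \cite[Theorem~1.5]{HSYZ}. They also answered Question~\ref{q:Kerz} for $r=1$, and left real scalars open in higher rank. For families of curves, the circle action is studied by To\v si\'c \cite{Tosic} and Collier--Toulisse--Wentworth \cite{CTW}, in connection with Toledo's plurisubharmonicity of the energy \cite{Toledo}. Hu--Shi--Zuo \cite{HShZ} study the lifting of holomorphic isomonodromic families to the total space.

The circle action leaves the harmonic metric unchanged. A real scalar changes it through a global elliptic equation on each fiber, and this is the difficulty in Question~\ref{q:Kerz}. We prove the following theorem.

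\begin{theorem}\label{thm:main}
Let $U\subset B$ be a connected complex-analytic subvariety on which $\sD$ is holomorphic. Assume that one of the following holds:
\begin{enumerate}
\item $S$ is a compact K\"ahler manifold;
\item $r=2$.
\end{enumerate}
Then $\lambda\cdot\sD$ is isomonodromic on $U$ for every $\lambda\in\C^*$.
\end{theorem}

By \cite[\S4]{Simpson92} and \cite{Simpson97}, the limit $\lim_{t\to0}\rho^t(s)$ exists and underlies a polarized complex variation of Hodge structure on $X_s$. Hence the theorem places $U$ inside one of Simpson's non-abelian Noether--Lefschetz loci.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the representation $\lim_{t\to0}\rho^t(s)$ is independent of $s\in U$. It underlies a polarized complex variation of Hodge structure on $X_s$ for every $s\in U$.
\end{corollary}

\begin{remark}
If $U$ is a projective manifold and $\rho$ extends to the total space over $U$, the conclusion follows from Simpson's correspondence on that total space. In Theorem~\ref{thm:main}, $U$ is only a local subvariety, and its analytic continuation need not be closed in $S$.

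We do not answer Question~\ref{q:Kerz} in full: non-compact bases with $r\ge3$ remain open. The current used in case (i) exists over any base, but we do not control its mass at infinity.
\end{remark}

Section~\ref{sec:local} shows that the level sets of $\rho^i$ are complex-analytic and that the harmonic bundle lifts along them. Section~\ref{sec:psh} constructs two plurisubharmonic functions on these sets. The first measures the failure of isomonodromy after rescaling, and the second is the logarithm of a transverse volume. Section~\ref{sec:proof} proves the theorem. Over a compact base, the maximum principle used in Griffiths' theorem of the fixed part is not available on a single level set. We therefore average over a family of level sets and apply Stokes' theorem, in the spirit of Garnett's harmonic measures \cite{Garnett}. In rank two we use a maximum principle on the space of local symmetries of a harmonic bundle.

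\section{Local geometry of holomorphic isomonodromic loci}\label{sec:local}

For a flat bundle $(V,D)$ with a Hermitian metric $h$, write $D=\nabla+\theta+\theta^*$, where $\nabla=\partial+\bar\partial$ is unitary and $\theta$ has type $(1,0)$. Set
\[
 D_\lambda:=\nabla+\lambda\theta+\lambda^{-1}\theta^*,\qquad|\lambda|=1.
\]
The metric is \textbf{pluriharmonic}, or \textbf{harmonic} on a curve, if $\bar\partial\theta=0$ and $\theta\wedge\theta=0$. In that case $D_\lambda$ is the flat connection associated with the Higgs field $\lambda\theta$.

On a compact curve, let $\cH$ be the space of $\End V$-valued forms $a+c$, with $a$ of type $(0,1)$ and $c$ of type $(1,0)$, such that
\begin{equation}\label{eq:harmonic}
 \bar\partial c+[\theta,a]=0,\qquad\partial a+[\theta^*,c]=0.
\end{equation}
Put $p_\lambda(a+c):=a+\lambda c$. This operator preserves the $L^2$-norm. By the K\"ahler identities \cite[\S2]{Simpson92}, $p_\lambda\cH$ is the space of $D_\lambda$-harmonic one-forms.

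\medskip
We first reduce the local statements to curves. Fix a relatively very ample line bundle $L$, globally in case (i). After shrinking $B$, general sections of $L$ cut out a smooth family of connected curves
\[
 \pi:\cC\longrightarrow B,\qquad C_s\subset X_s.
\]
The map $\pi_1(C_s)\to\Gamma$ is surjective, and pluriharmonic metrics restrict to harmonic metrics. Thus $\rho^\lambda(s)$ can be computed on $C_s$. Define the \textbf{energy} and the \textbf{Hodge norm} by
\[
 \cE(s,\rho):=\int_{C_s}i\tr(\theta\wedge\theta^*),\qquad
 \|a+c\|_s^2:=\int_{C_s}i\tr\bigl((a+c)\wedge(c-a)^*\bigr),
\]
where $a+c$ is the harmonic representative on $X_s$ of a class in $H^1(X_s,\End V)$. Its restriction to $C_s$ is harmonic. Both integrands are closed on $X_s$. For the second, this holds because $c-a$ is closed for $D_{-1}$, the adjoint connection of $D$. Hence both quantities depend only on $L$, and not on the choice of $\cC$.

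The first-order computation below is that of \cite{HSZ,CTW,HSYZ}; for the lifting assertion, compare \cite{HShZ}. We need in addition a unique continuation property.

\begin{lemma}[Unique continuation and lifting]\label{lem:lift}
Let $\Delta\to B$ be a holomorphic map from a disc. The set of points at which the real differential of $\rho^i|_\Delta$ is not injective is either discrete or all of $\Delta$. In the latter case the flat bundle $V$ defined by $\rho$ on $\cC_\Delta$ has a pluriharmonic metric, and $\rho^i$ and $\cE(\cdot,\rho)$ are constant on $\Delta$.
\end{lemma}

\begin{proof}
Let $s$ be the coordinate on $\Delta$. Since $\rho$ is irreducible, there is a smooth metric $h$ on $V$ which is harmonic on each fiber. Define $\theta$ on the total space and put $\beta:=\bar\partial\theta$. Flatness of $D$ gives $\partial\theta=0$, $\beta^*=-\beta$ and
\[
 D_\lambda^2=(\lambda-\lambda^{-1})\bigl(\lambda\,\theta\wedge\theta+\beta-\lambda^{-1}\theta^*\wedge\theta^*\bigr).
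\]
As $\beta$ vanishes on the fibers, there are fiberwise forms $a$ and $c$, of types $(0,1)$ and $(1,0)$, such that
\begin{equation}\label{eq:curv}
 D_\lambda^2\equiv(\lambda-\lambda^{-1})\bigl(ds\wedge p_\lambda\alpha+\lambda^{-1}d\bar s\wedge p_\lambda\alpha^\dagger\bigr)\pmod{ds\wedge d\bar s},
\end{equation}
where $\alpha:=a+c$ and $\alpha^\dagger:=c^*-a^*$. By the Bianchi identity, $p_\lambda\alpha$ and $p_\lambda\alpha^\dagger$ are $D_\lambda$-closed on the fibers for all $\lambda\ne\pm1$. Comparing powers of $\lambda$ gives \eqref{eq:harmonic}. Thus $\alpha$ and $\alpha^\dagger$ are sections of the smooth vector bundle $\cH\to\Delta$. They are orthogonal and have the same norm.

The character variety of a closed surface is smooth at irreducible representations. In local holomorphic coordinates on it, the map $\xi\mapsto[p_\lambda\xi]$ becomes a smooth family of isomorphisms $I_\lambda:\cH_s\to\C^N$. The mixed curvature components in \eqref{eq:curv} represent the derivative of the monodromy. Up to a common sign,
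\begin{equation}\label{eq:variation}
 \partial_s\rho^\lambda=(\lambda-\lambda^{-1})I_\lambda\alpha,\qquad
 \partial_{\bar s}\rho^\lambda=(\lambda-\lambda^{-1})\lambda^{-1}I_\lambda\alpha^\dagger.
\end{equation}
By orthogonality, $d\rho^i$ fails to be injective exactly where $\alpha=0$.

Equality of mixed partial derivatives in \eqref{eq:variation} gives, in a local trivialization of $\cH$,
\[
 \partial_{\bar s}\alpha-\lambda^{-1}\partial_s\alpha^\dagger=O(|\alpha|).
\]
Adding these relations for $\lambda=i$ and $\lambda=-i$, we obtain $\partial_{\bar s}\alpha=O(|\alpha|)$. By Carleman's similarity principle \cite[\S2]{FHS}, such a section vanishes identically or has isolated zeros.

Suppose that $\alpha\equiv0$. Then $\theta\wedge\theta=0$ and $\beta=b\,ds\wedge d\bar s$. The Bianchi identity shows that $b$ is $D_i$-flat along the fibers. By irreducibility, $b$ is a scalar function of $s$, and it is real because $\beta^*=-\beta$. Replacing $h$ by $e^{\chi(s)}h$, where $\chi_{s\bar s}=-2b$, makes $\beta=0$. Now $D_i$ is flat and $\tr(\theta\wedge\theta^*)$ is closed on $\cC_\Delta$, so $\rho^i$ and $\cE$ are constant.
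\end{proof}

\begin{lemma}[Complex analyticity]\label{lem:complex}
Every level set $Z\subset B$ of $\rho^i$ is a complex-analytic subset, and $\cE(\cdot,\rho)$ is locally constant on $Z$.
\end{lemma}

\begin{proof}
The set $Z$ is real-analytic. In a small ball about one of its points, write its equations as $R(x,\bar x)=0$, with $R$ holomorphic. By Hironaka's uniformization theorem \cite[Theorem~0.1]{BM}, a neighborhood of this point in $Z$ is covered by the images of finitely many real-analytic maps $g$ from cubes into $Z$. We may assume that each $g$ extends holomorphically to a polydisc $Q$, with values in the ball.

By Lemma~\ref{lem:lift}, a holomorphic disc which maps an interval into $Z$ is mapped entirely into $Z$. Applying this in one variable at a time gives $g(Q)\subset Z$. Polarization then yields $R(g(u),\overline{g(u')})=0$ for all $u,u'\in Q$.

Let $Y_g$ be the common zero set of the holomorphic functions on the ball which vanish on $g(Q)$. Treating the two arguments of $R$ successively, we get $R(x,\bar y)=0$ for all $x,y\in Y_g$. Thus $g(Q)\subset Y_g\subset Z$, and $Z$ is locally the finite union of the $Y_g$. The assertion about $\cE$ follows from Lemma~\ref{lem:lift}.
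\end{proof}

We call the irreducible components of these level sets \textbf{leaves}. By \cite[Theorem~1.5]{HSYZ} with $\lambda=i$, each irreducible component of $U$ lies in a leaf. It therefore suffices to prove that every $\rho^\lambda$ is constant on every leaf.

\section{Two plurisubharmonic functions}\label{sec:psh}

For $t>0$, set
\[
 \varphi_t(s,\rho):=\int_0^{\log t}\cE\bigl(s,\rho^{\exp\ell}(s)\bigr)\,d\ell.
\]
This is a Donaldson-type functional. The next proof uses the Bott--Chern and Bogomolov computations of \cite{Donaldson,Simpson88}.

\begin{lemma}[The rescaling potential]\label{lem:potential}
Let $\Delta$ be a holomorphic disc in a leaf. For every $t>0$, the function $\varphi_t$ is subharmonic on $\Delta$. If it is harmonic, then $\rho^\lambda$ is constant on $\Delta$ whenever $|\lambda|=t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lift} gives a Higgs bundle $(E,\vartheta)$ on $\cC_\Delta$ with a pluriharmonic metric $h_0$. Extend $h_0$ to a smooth family of metrics $h_\ell$, $\ell\in\R$, such that $h_\ell$ is harmonic on each fiber for $\theta:=e^\ell\vartheta$. With adjoints taken for $h_\ell$, put
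\[
 D'':=\bar\partial+\theta,\qquad D':=\partial+\theta^*,\qquad F:=(D'+D'')^2.
\]
Then $D'^2=D''^2=0$, so $D'F=0$. The form $F$ vanishes on the fibers, and $F=0$ for $\ell=0$. Its components are
\[
 F^{2,0}=\partial\theta,\qquad F^{1,1}=F_\nabla+[\theta,\theta^*],\qquad F^{0,2}=(F^{2,0})^*,
\]
and $F^{1,1}$ is skew-Hermitian. In local coordinates $(z,s)$ we have $F_{z\bar z}=0$, whence
\begin{equation}\label{eq:positive}
 \tr(F\wedge F)=2\bigl(|F_{z\bar s}|^2+|F_{zs}|^2\bigr)\,(i\,dz\wedge d\bar z)\wedge(i\,ds\wedge d\bar s).
\end{equation}

Put $u:=h_\ell^{-1}\partial_\ell h_\ell$. The derivative of $D'+D''$ in $\ell$ is $D'u+\theta+\theta^*$, so
\[
 \partial_\ell\tr(F\wedge F)=2\,d\tr\bigl((D'u+\theta+\theta^*)\wedge F\bigr).
\]
Here $\tr(D'u\wedge F)=\partial\tr(uF)$. This term contributes nothing after fiber integration, because $\pi_*\tr(uF)=0$. Using $\theta\wedge\theta=0$, we also have
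\[
 \tr\bigl((\theta+\theta^*)\wedge F\bigr)=\tr\bigl((\theta+\theta^*)\wedge F_\nabla\bigr)+(\partial-\bar\partial)\tr(\theta\wedge\theta^*).
\]
The first term on the right is closed on the surface $\cC_\Delta$, since $\bar\partial\theta=0$ and $\partial\theta^*=0$. Therefore
\[
 \partial_\ell\,\pi_*\tr(F\wedge F)=4\,\ddb\,\cE\bigl(s,\rho^{\exp\ell}(s)\bigr).
\]
Integration from $0$ to $\log t$ gives $\pi_*\tr(F\wedge F)=4\,\ddb\varphi_t$, where $F$ is taken at $\ell=\log t$. By \eqref{eq:positive}, $\varphi_t$ is subharmonic.

If $\varphi_t$ is harmonic, then $F$ is a multiple of $ds\wedge d\bar s$. This remains true when $\theta$ is multiplied by a scalar of modulus one. The mixed curvature components vanish, so the fiberwise monodromy is constant.
\end{proof}

The second function comes from the harmonic metric on a direct image, a construction of Simpson; see \cite{DPS}. We include the short argument needed over a disc.

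\begin{lemma}[Hodge volumes]\label{lem:volume}
Let $\Delta$ be a holomorphic disc in a leaf on which $\rho^i=\rho'$. Let $\xi_1,\dots,\xi_m$ be $\R$-linearly independent vectors in
\[
 H^1(\Gamma,\operatorname{ad}\rho)\oplus H^1(\Gamma,\operatorname{ad}\rho'),
\]
and let $J(s)$ be the $m$-dimensional volume they span for the Hodge norm $\|\cdot\|_s$. Then $\log J$ is subharmonic on $\Delta$.
\end{lemma}

\begin{proof}
Choose a pluriharmonic metric on $\cC_\Delta$. For $|\lambda|=1$, transport the Gauss--Manin connection of $D_\lambda$ to a flat connection $\cD_\lambda$ on $\cH$ by means of $p_\lambda$.

To compute it, extend a section $a+c$ of $\cH$ to a form on $\cC_\Delta$, preserving types. The components of $D_\lambda(a+\lambda c)$ of types $(2,0)$, $(1,1)$ and $(0,2)$ are
\[
 \lambda\,\partial c+\lambda^2[\theta,c],\qquad
 \bigl(\partial a+[\theta^*,c]\bigr)+\lambda\bigl(\bar\partial c+[\theta,a]\bigr),\qquad
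 \bar\partial a+\lambda^{-1}[\theta^*,a].
\]
Contract with a $(1,0)$-lift of $\partial_s$ or with its conjugate, restrict to a fiber, apply $p_\lambda^{-1}$, and project orthogonally to $\cH$. This gives
\[
 \cD_\lambda=\cD^0+\lambda G+\lambda^{-1}G',
\]
where $G$ has type $(1,0)$, $G'$ has type $(0,1)$, and $\cD^0,G,G'$ are independent of $\lambda$.

The connections $D_\lambda$ and $D_{-\lambda}$ are adjoint, and the Hodge inner product is the cup product
\[
 \langle\xi,\eta\rangle=-i\int_{C_s}\tr\bigl(p_\lambda\xi\wedge(p_{-\lambda}\eta)^*\bigr).
\]
Hence $\cD_\lambda$ and $\cD_{-\lambda}$ are adjoint. It follows that $\cD^0$ is unitary and $G'=G^*$. Flatness for all $\lambda$ gives $\cD^0G=0$. Thus the Hodge metric is harmonic for both $\cD_1$ and $\cD_i$.

In a flat frame, the direct sum of these metrics is a harmonic map to a space of positive Hermitian forms. The logarithm of the volume spanned by fixed vectors is a geodesically convex function on that symmetric space. Its composition with a harmonic map is subharmonic.
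\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Compact K\"ahler bases}

Let $\omega$ be a K\"ahler form on $S$, and fix $t>0$. The representation will now vary, so we denote the given one by $\rho_0$. Let $Y_0$ be one of its leaves, of dimension $k\ge1$. Choose $s_0\in Y_0$ at which the whole level set is smooth, and put
\[
 p_0:=(s_0,\rho_0),\qquad\cE_0:=\cE(p_0).
\]
It suffices to show that $\varphi_t$ is pluriharmonic on $Y_0$ near $s_0$. Indeed, Lemma~\ref{lem:potential} then makes $\rho_0^\lambda$ constant near $s_0$ for $|\lambda|=t$, and real-analyticity makes it constant on $Y_0$.

We use the following standard properties of bounded subanalytic sets \cite{BM,DM}. They are stable under first-order definitions, admit finite stratifications and subanalytic sections, satisfy the fiber dimension formula, and have finite Hausdorff measure in their own dimension.

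\step{Step 1: A subanalytic family of leaves.}
Embed $M$ in an affine space by trace functions. For any sufficiently small ball $B\subset S$, set
\[
 \cM_B:=\{(s,\rho)\in B\times M:\rho\text{ is irreducible and }\cE(s,\rho)\le\cE_0\},
\]
and define
\[
 \Lambda:\cM_B\longrightarrow M\times M,\qquad\Lambda(s,\rho):=(\rho,\rho^i(s)).
\]
We claim that the graph of $\Lambda$ is bounded and subanalytic. The point is to control it near reducible representations.

Trivialize the family of curves real-analytically near $\overline B$, so that the Hodge star $*_s$ depends analytically on $s$. On a fixed Hermitian bundle, a harmonic bundle is a pair $(\nabla,\Psi)$, with $\nabla$ unitary and $\Psi=\theta+\theta^*$, satisfying
\[
 F_\nabla+\Psi\wedge\Psi=0,\qquad\nabla\Psi=0,\qquad\nabla{*_s}\Psi=0.
\]
In Coulomb gauge these equations are elliptic, and they are analytic in $(s,\nabla,\Psi)$ in H\"older spaces. By Lyapunov--Schmidt reduction, the solutions near any given one, reducible or not, are parametrized analytically up to gauge by a finite-dimensional real-analytic set. The solutions with $s\in\overline B$ and energy at most $\cE_0$ are compact modulo gauge \cite{Hitchin,Simpson92,Simpson94}.

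Finitely many such parametrizations therefore suffice. The energy and the holonomies of $D_1$ and $D_i$ are analytic in them, and factoring through $\Gamma$ is an analytic condition. We obtain a compact semianalytic set $N$, with an analytic map to $\overline B\times M\times M$, whose image contains the graph of $\Lambda$ as the part where $s\in B$ and $\rho$ is irreducible. This proves the claim.

The harmonic representative of a class minimizes the $L^2$-norm. Hence there is a constant $A$ such that, along any $C^1$ path $n$ in $N$ lying over $\cM_B$,
\begin{equation}\label{eq:lipschitz}
 |\dot s|_\omega+\|\dot\Lambda\|_s\le A\,|\dot n|.
\end{equation}
The function $\varphi_t$ is continuous and bounded on $\cM_B$, by the same compactness and the continuity of the $\C^*$-action \cite{Simpson94}.

For $\tau\in M\times M$, regard $Z_\tau:=\Lambda^{-1}(\tau)$ as a subset of $B$. By Lemma~\ref{lem:complex}, it is a union of connected components of a level set. In particular it is a closed complex-analytic subset of $B$.

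\step{Step 2: A stratum made of whole leaves.}
Set
\[
 \cL:=\{p=(s,\rho)\in\cM_B:\dim_{\C,s}Z_{\Lambda(p)}=k\},
\]
and let $d(p)$ be the local real dimension of $\cL$ at $p$. Write $d(p_0)=2k+m$. We show that $d$ is locally constant along the smooth $k$-dimensional part of each $Z_\tau$.

Near a point of that part, choose a polydisc $P=P'\times P''\Subset B$ with $Z_\tau\cap\overline P=\overline{P'}\times\{0\}$. As $\tau'\to\tau$, the set $Z_{\tau'}\cap\overline P$ lies in arbitrarily small neighborhoods of $\overline{P'}\times\{0\}$. For $\tau'$ near $\tau$, the projection
\begin{equation}\label{eq:finite}
 Z_{\tau'}\cap P\longrightarrow P'
\end{equation}
is therefore proper, hence finite. Every $k$-dimensional component of $Z_{\tau'}\cap P$ maps onto $P'$.

Let $T_P$ be the set of $\tau'$ near $\tau$ for which such a component exists. Small neighborhoods in $\cL$ of any point of $P'\times\{0\}$ map onto small neighborhoods of $\tau$ in $T_P$, with fibers of pure real dimension $2k$. Thus $d=2k+\dim_\tau T_P$ on $P'\times\{0\}$, as required.

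On a $k$-dimensional component of $Z_\tau$, the smooth points of $Z_\tau$ form a connected dense set. So $d$ takes a single value on them. Let $Y_\tau$ be the union of the $k$-dimensional components for which this value is $2k+m$, and put
\[
 \cL^\circ:=\{p\in\cL:d(p)=2k+m,\ Z_{\Lambda(p)}\text{ is smooth at }p\},\qquad T:=\Lambda(\cL^\circ).
\]
These sets are subanalytic, $\dim T\le m$, and the fiber of $\cL^\circ$ over $\tau$ has full measure in $Y_\tau$. Near $p_0$, the complement $\cL\setminus\cL^\circ$ has dimension less than $2k+m$. Consequently
\begin{equation}\label{eq:support}
 \dim\Lambda(\cL^\circ\cap O)=m\quad\text{for every neighborhood $O$ of $p_0$}.
\end{equation}

\step{Step 3: A positive current on $S$.}
Keep $k$ and $m$ fixed, and make the same definitions over every small ball. Let $d\tau$ be $m$-dimensional Hausdorff measure on $T$. Let $J(s,\tau)\,d\tau$ be the Riemannian density defined on its $m$-dimensional strata by the Hodge norm $\|\cdot\|_s$. If $m=0$, take $J=1$. For $\tau=(\rho,\rho')$ in one of these strata,
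\[
 u_\tau(s):=e^{\varphi_t(s,\rho)}J(s,\tau)
\]
is a smooth positive function on $B$. For a continuous $(k,k)$-form $\eta$ with compact support in $B$, define
\begin{equation}\label{eq:current}
 \langle\Theta,\eta\rangle:=\int_T\Bigl(\int_{Y_\tau}u_\tau\,\eta\Bigr)d\tau.
\end{equation}

This integral converges absolutely. To see this, lift $\cL^\circ$ to $N$ by a subanalytic section. By \eqref{eq:lipschitz} and the coarea formula, $\int_T\int_{Y_\tau}J\,\omega^k\,d\tau$ is bounded by a constant times the $(2k+m)$-dimensional volume of the lift. That volume is finite, and $\varphi_t$ is bounded.

The conditions defining $\cL^\circ$ are local. Moreover $\cE$, $\varphi_t$ and the density $J\,d\tau$ do not depend on the marking, the trace coordinates or the auxiliary curves. Hence \eqref{eq:current} is compatible with shrinking $B$, and defines a current $\Theta$ on all of $S$.

\step{Step 4: Stokes' theorem and specialization.}
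By Lemmas~\ref{lem:potential} and~\ref{lem:volume}, both $\varphi_t$ and $\log J$ are plurisubharmonic on the smooth part of $Y_\tau$. There we have
\begin{equation}\label{eq:lower}
 \ddb u_\tau\ge u_\tau\,\ddb\log u_\tau\ge u_\tau\,\ddb\varphi_t\ge0.
\end{equation}
Choose a finite partition of unity $(\chi_j)$ on $S$ subordinate to small balls $B_j$, with $\chi_1=1$ near $s_0$. Write $T_j$ for the corresponding parameter sets. The form $\omega$ and the currents of integration over the $Y_\tau$ are closed, so
\[
 0=\sum_j\langle\Theta,\ddb\chi_j\wedge\omega^{k-1}\rangle
 =\sum_j\int_{T_j}\Bigl(\int_{Y_\tau}\chi_j\,\ddb u_\tau\wedge\omega^{k-1}\Bigr)d\tau.
\]
By \eqref{eq:lower}, there is a neighborhood of $s_0$ in which $\varphi_t$ is pluriharmonic on the smooth part of $Y_\tau$, for almost every $\tau\in T_1$.

Choose a polydisc $P$ about $s_0$ inside this neighborhood, as in Step~2. By \eqref{eq:support}, there are such parameters $\tau_n=(\rho_n,\rho_n')$ converging to $\Lambda(p_0)$ with $Y_{\tau_n}\cap P\ne\varnothing$. By \eqref{eq:finite}, $Y_{\tau_n}\cap P$ is a finite branched cover of $P'$.

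The average of $\varphi_t(\cdot,\rho_n)$ over its sheets is bounded, and pluriharmonic off a proper analytic subset. It therefore extends to a pluriharmonic function on $P'$. The sheets converge uniformly to $P'\times\{0\}$, so these averages converge uniformly to $\varphi_t(\cdot,\rho_0)|_{Y_0\cap P}$. The limit is pluriharmonic. This proves case (i).

\subsection{Rank two}

We need a rigidity property of local symmetries. It plays the role of the theorem of Gulliver--Osserman--Royden on false branch points \cite{GOR}.

We use the following consequence of \cite[Lemma~3.1]{Simpson88}. If $H$ and $H'$ are harmonic metrics for the same Higgs bundle on an open Riemann surface, then $\tr(H^{-1}H')$ is subharmonic. If this function is constant, then $H^{-1}H'$ is holomorphic and commutes with the Higgs field.

\begin{lemma}[Persistence of local symmetries]\label{lem:symmetry}
Let $(E,\theta)$ be a stable rank-two Higgs bundle of degree zero on a compact curve $C$, with harmonic metric $h$. Assume that $\tr\theta=0$ and $[\theta,\theta^*]\not\equiv0$. Let $H$ be the harmonic metric of $(E,t\theta)$ with $\det H=\det h$, and put $C^\circ:=\{\theta\ne0\}$. Then every isomorphism between germs of $(C,E,\theta,h)$ at points of $C^\circ$ preserves $H$.
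\end{lemma}

\begin{proof}
Such an isomorphism $\gamma$ consists of a biholomorphic germ $(C,x)\to(C,y)$ and a unitary holomorphic lift intertwining the Higgs fields. Put
\[
 \delta_\gamma:=\tr(H^{-1}\gamma^*H)-2.
\]
Since $H^{-1}\gamma^*H$ is positive with determinant one, $\delta_\gamma$ is nonnegative and vanishes exactly where $\gamma^*H=H$. It is subharmonic. It is bounded independently of $\gamma$, because $H$ and $h$ are comparable on $C$.

The metric $g:=\tr(\theta\theta^*)$ on $C^\circ$ is real-analytic, and $\gamma$ is an isometry of $g$. Thus $\gamma$ is recovered from $d\gamma_x$ and the unitary map $E_x\to E_y$ by exponential maps and radial parallel transport. If $x,y$ lie in a compact set $K\subset C^\circ$, these formulas define $\gamma$ on a ball of uniform radius, where it remains an isomorphism by analyticity. Hence the germs with $x,y\in K$ form a compact space.

Choose a smooth function $\psi$ on $C^\circ$ equal to $\log|z|+|z|^2$ in a coordinate at each zero of $\theta$. At these zeros $\psi\to-\infty$. Since $g$ vanishes there, the Laplacian $\Delta_g\psi$ tends to $+\infty$. For $\varepsilon>0$, the quantity
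\[
 \delta_\gamma(x)+\varepsilon\bigl(\psi(x)+\psi(y)\bigr)
\]
therefore attains a maximum over all germs. Move $x$ in the domain of a maximizing germ. Since $\gamma$ is an isometry and $\Delta_g\delta_\gamma\ge0$, we find
\[
 \Delta_g\psi(x)+\Delta_g\psi(y)\le0.
\]
This confines $x$ and $y$ to a compact subset of $C^\circ$ independent of $\varepsilon$. Letting $\varepsilon\to0$, we obtain a germ at which the supremum of $\delta_\gamma(x)$ is attained. For this germ, $\delta_\gamma$ is constant by the maximum principle.

Thus $H^{-1}\gamma^*H$ is $H$-self-adjoint and commutes with $\theta$. If it is not the identity, then $\theta$ is normal for $H$ on an open set, hence on all of $C$ by analyticity. In that case $H$ is also harmonic for $(E,\theta)$. Stability gives $H=h$, contrary to $[\theta,\theta^*]\not\equiv0$. The supremum is therefore zero.
\end{proof}

Assume now that $r=2$, and let $\Delta$ be a holomorphic disc in a leaf. Lemma~\ref{lem:lift} gives a Higgs bundle $(E,\theta)$ on $\cC_\Delta$ with a pluriharmonic metric $h$. Let $\theta_0$ be the trace-free part of $\theta$. The form $\tr\theta$ is holomorphic and closed, so $\lambda\theta$ and $|\lambda|\theta_0$ have the same pluriharmonic metrics. Fix $\lambda\in\C^*$ and put $t:=|\lambda|$. It is enough to show that $\rho^\lambda$ is locally constant on a dense open subset of $\Delta$.

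\step{Step 1: The kernel foliation.}
If $[\theta_0,\theta_0^*]$ vanishes on all fibers over an open set, then $h$ is harmonic on these fibers for every multiple of $\theta$. There $\varphi_t=\frac12(t^2-1)\cE$ is constant, and Lemma~\ref{lem:potential} applies. We may therefore work near a fiber on which $[\theta_0,\theta_0^*]\not\equiv0$.

Commuting trace-free $2\times2$ matrices are proportional. Since $\theta_0\wedge\theta_0=0$, the kernel of $\theta_0$ defines a holomorphic foliation $\mathcal F$ by curves, with isolated singularities. The fiber is not invariant under $\mathcal F$. After an arbitrarily small change of base point, which we then call $0$, the fiber $C_0$ avoids the singularities, and the support of the tangency divisor between $\mathcal F$ and the fibers is \'etale over $\Delta$ near $0$.

Near any point of $C_0$, we can therefore choose coordinates $(z,s)$ in which a submersive first integral of $\mathcal F$ is
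\[
 w=w_0(s)+z^n,\qquad w_0(0)=0.
\]
Here $n\ge2$ at only finitely many points. In a flat frame for $\nabla+\theta_0+\theta_0^*$, the metric $h$ is constant along $\mathcal F$. So, in a foliated chart, $(E,\theta_0,h)$ is the pullback of a harmonic bundle on the $w$-disc.

\step{Step 2: Extension of the rescaled metric.}
Let $H$ be the harmonic metric of $(E,t\theta_0)|_{C_0}$, normalized as in Lemma~\ref{lem:symmetry}. In the chart above, rotation of $z$ by an $n$th root of unity is a local symmetry of $(E,\theta_0,h)|_{C_0}$. By Lemma~\ref{lem:symmetry}, it preserves $H$. Hence $H$ descends to a continuous metric on a small $w$-disc, harmonic for the rescaled Higgs field except possibly at $w=0$ when $n\ge2$.

Pull these metrics back by $w$. Near the points where $\mathcal F$ is transverse to $C_0$, each pullback is the extension of $H$ by parallel transport along $\mathcal F$. They therefore glue to a continuous metric $\widetilde H$ on a neighborhood of $C_0$. It is pluriharmonic for $(E,\lambda\theta)$ outside the finitely many curves $\{w=0\}$ through the tangency points.

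\step{Step 3: Constancy of the monodromy.}
For small $s$, the metric $\widetilde H|_{C_s}$ is continuous, and harmonic outside a finite set. Let $H_s$ be a harmonic metric of $(E,\lambda\theta)|_{C_s}$. The function $\tr(H_s^{-1}\widetilde H)$ is bounded, and subharmonic off that finite set, so it is constant. Thus $H_s^{-1}\widetilde H$ extends to a holomorphic endomorphism of a stable Higgs bundle, and is a constant scalar.

Consequently $\rho^\lambda(s)$ is the monodromy on $C_s$ of the connection associated with $(E,\lambda\theta,\widetilde H)$. Choose loops generating $\pi_1(C_0)$ which avoid the tangency points. This connection is flat in a neighborhood of these loops in $\cC_\Delta$. Hence $\rho^\lambda$ is constant near $0$. This proves case (ii) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
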